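# Non-perturbative phase-space Lotka-Volterra dynamics: exact quantum extinction laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantized Lotka-Volterra Hamiltonian, $\mathcal H=ax+k+ae^{-x}+e^{-k}$ with $[x,k]=i\hbar$, is analyzed without expanding in $\hbar$ and without freezing the Wigner function. For all $a>0$ and $0<\hbar<2\pi$, the spectrum is shown to be discrete and simple. The population $y=e^{-x}$ obeys a persistence inequality, valid for every state and at all times, whose best constant is found. For thermodynamic ensembles, the probability that $y<\varepsilon$ is obtained asymptotically at every temperature. Its exponent is $\min(a\beta,2\pi/\hbar)$, so that below a crossover temperature the classical power law gives way to a quantum one which no finite order in $\hbar$ detects. For gaussian ensembles, the long-time extinction law is derived from the exact evolution and does not depend on $a$. The damping for $a>1$ and the growth for $a<1$, previously inferred from frozen Wigner currents, do not occur in that evolution.

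## I. Introduction

The Lotka-Volterra (LV) equations [1], $\dot y=yz-y$ and $\dot z=a(z-yz)$, with $a>0$, become Hamiltonian once the populations are written as $y=e^{-x}$ and $z=e^{-k}$, with

$$\mathcal H(x,k)=ax+k+ae^{-x}+e^{-k}.\tag{1}$$

Bernardini and Bertolami [2] quantized this system in the Weyl-Wigner (WW) framework and asked how non-commutativity affects stability and extinction. For thermodynamic (TD) ensembles, they obtained the Wigner function to order $\hbar^2$. For gaussian ensembles, they summed the Wigner currents at the initial time. The semiclassical trajectories of the resulting velocity field are damped for $a>1$ and show extinctions and revivals for $a<1$.

This analysis was later refined [3,4] and extended to other Hamiltonians [5–7]. The same quantization has also been studied with a system-dependent Planck constant [8]. In Refs. [2–7], the TD treatment remains perturbative and the gaussian Wigner function is held fixed in time. To our knowledge, the extinction probability of the quantum system has not been determined for either ensemble.

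Here both approximations are removed. We keep a dimensionless $\hbar\in(0,2\pi)$, with $\hbar=1$ corresponding to Ref. [2], and write

$$s_\lambda=\frac{\sin(\hbar\lambda/2)}{\hbar\lambda/2},\qquad \lambda_c=\frac{2\pi}{\hbar},\qquad \beta_c=\frac{2\pi}{a\hbar},\qquad X=\ln\frac1\varepsilon .\tag{2}$$

Three results are proved for the quantum Hamiltonian $H$. Firstly, every state satisfies

$$\langle y^{-\lambda}\rangle\le (e\,s_\lambda)^{-\lambda/a}\,\langle e^{\lambda H/a}\rangle,\qquad 0<\lambda<\lambda_c .\tag{3}$$

The constant is optimal, and no such inequality holds for $\lambda\ge\lambda_c$.

Secondly, for the TD ensemble with $Z=\mathrm{Tr}\,e^{-\beta H}$, as $\varepsilon\to0$,

$$Z\,P_\beta(y<\varepsilon)\sim\begin{cases}\dfrac{\Gamma(\beta)}{2\pi\hbar\,a\beta}\,(\beta s_{a\beta})^{-\beta}\,\varepsilon^{a\beta}, & \beta<\beta_c,\\[3mm] \dfrac{(aX)^{\beta_c}}{4\pi^2\beta_c}\,\varepsilon^{2\pi/\hbar}, & \beta=\beta_c,\\[3mm] \dfrac{S(\beta)}{4\pi^2}\,(aX)^{\beta_c-1}\,\varepsilon^{2\pi/\hbar}, & \beta>\beta_c,\end{cases}\tag{4}$$

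where $0<S(\beta)<\infty$ is a spectral sum given below, and $\sim$ means that the ratio tends to one.

Thirdly, for the gaussian ensemble of parameter $\alpha$, with $\alpha^2\hbar\le1$, evolved exactly in the time $\tau$,

$$\ln\overline P(y<\varepsilon)\ \sim\ \ln\sup_\tau P_\tau(y<\varepsilon)\ \sim\ -\alpha^2\Big(\ln\ln\frac1\varepsilon\Big)^2,\tag{5}$$

where the bar denotes the long-time average.

The closest mathematical work concerns difference operators such as $\cosh k+V(x)$. Discreteness of the spectrum and Weyl laws are known for those arising from mirror curves [9]. For polynomial potentials, wave function tails governed by the rate $\pi/\hbar$ are familiar, and levels can be degenerate [10,11]. The linear term $k$ in Eq. (1) places the LV problem outside those families. From earlier work we borrow the complex boosts of Combes and Thomas [12] and Gross's device of differentiating a norm along a varying exponent [13].

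The paper is organized as follows. Section II sets up the operator problem and derives Eq. (3). Section III obtains the tails of all eigenstates, the law (4) and the Wigner function in the extinction region, which also shows that Eq. (3) is optimal. Section IV treats gaussian ensembles, and Section V contains the conclusions.

## II. Quantum Weyl-Wigner formulation without series expansion

Let $V=a(x+y)\ge a$ and $K=k+z\ge1$, with $k=-i\hbar\partial_x$. The Hamiltonian $H$ is the self-adjoint operator associated with the closed form

$$q[f]=\|V^{1/2}f\|^2+\|K^{1/2}f\|^2,\qquad f\in Q=D(V^{1/2})\cap D(K^{1/2}).$$

Its Weyl symbol is Eq. (1). Expanding the evolution of a Wigner function $\mathcal W$ in powers of $\hbar$ gives the currents of Ref. [2],

$$\mathcal J_x=\sum_{n\ge0}\frac{(i\hbar/2)^{2n}}{(2n+1)!}K^{(2n+1)}\partial_x^{2n}\mathcal W,\qquad \mathcal J_k=-\sum_{n\ge0}\frac{(i\hbar/2)^{2n}}{(2n+1)!}V^{(2n+1)}\partial_k^{2n}\mathcal W.\tag{6}$$

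We work with $H$ itself. Inner products are antilinear in the first argument, $1_A$ is a spectral projector, and $C$ denotes constants that may change from line to line. The unitary Fourier transform is $\hat f$, so that $e^{tx}f$ has transform $\hat f(k+i\hbar t)$.

The antiunitary map $f\mapsto\overline{\hat f}$ exchanges $x$ and $k$ and sends $H_a$ to $aH_{1/a}$. Every statement about $y$ therefore has a counterpart for $z$.

Let $f$ be a unit vector in the range of $1_{H\le E}$. Markov's inequality bounds $\|1_{V>16E}f\|$ and $\|1_{K>16E}f\|$ by $1/4$, and hence $\|1_{K\le16E}1_{V\le16E}f\|\ge1/2$. The squared Hilbert-Schmidt norm of this product of projectors is the area of the corresponding phase-space rectangle divided by $2\pi\hbar$. Summing over an orthonormal basis gives

$$\mathrm{Tr}\,1_{H\le E}=O(E^2).\tag{7}$$

Thus the spectrum is discrete, $H^{-1/2}$ is compact, and $Z<\infty$ for all $\beta>0$.

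### A. Weighted eigenstates

Let $H\psi=E\psi$ and fix $0<\phi_0<\pi$. For real $\zeta$ and $\eta$, the vector $u_{\zeta\eta}=e^{i\eta k/\hbar}e^{-i\zeta x/\hbar}\psi$ belongs to $Q$ and satisfies

$$A_{\zeta\eta}u_{\zeta\eta}=C_0\Pi u_{\zeta\eta},\qquad A_{\zeta\eta}=V(x+\eta)+K(k+\zeta)-E+C_0\Pi .\tag{8}$$

Here $\Pi$ projects on finitely many Hermite functions, and $A_{\zeta\eta}$ is an entire family of bounded maps from $Q$ to its dual. For $\zeta=i\phi$ with $0\le\phi\le\phi_0$, and $C_0$ large enough,

$$\mathrm{Re}\,e^{i\phi_0/2}\langle f,A_{i\phi,0}f\rangle\ge\cos(\phi_0/2)\big(q[f]-C_0\|(1-\Pi)f\|^2\big).$$

By compactness of $H^{-1/2}$, one can choose $\Pi$ so that the bracket is at least $q[f]/2$. By the Lax-Milgram lemma, $A_{\zeta\eta}$ is then invertible on this segment, and so in a complex neighborhood of it.

The vector $\Pi u_{\zeta\eta}$ is entire in $(\zeta,\eta)$, since Hermite functions and their transforms have gaussian decay. Therefore $C_0A_{\zeta\eta}^{-1}\Pi u_{\zeta\eta}$ continues $u_{\zeta\eta}$ holomorphically, with values in $Q$. Testing against compactly supported functions identifies the continuation at $(i\phi,0)$ as $e^{\phi x/\hbar}\psi$. Its $\eta$-derivative is $ik/\hbar$ times that vector.

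Since $\phi_0<\pi$ is arbitrary, the following holds for $0\le\lambda<\lambda_c$ and $\phi=\hbar\lambda/2$. The vectors $u=e^{\lambda x/2}\psi$ and $ku$ belong to $Q$, the vector $u$ is smooth in $\lambda$ in the norm of $Q$, and

$$\langle f,H_\phi u\rangle=E\langle f,u\rangle\quad\text{for all } f\in Q,\qquad H_\phi=V+k+i\phi+e^{-i\phi}z,\tag{9}$$

with $H_\phi$ understood as a form.

Let $\langle\cdot\rangle_\lambda$ denote normalized averages in $u$. For $f=u$, the imaginary and real parts of Eq. (9) give

$$\langle z\rangle_\lambda=1/s_\lambda,\qquad a\langle x+y\rangle_\lambda+\langle k\rangle_\lambda+\phi\cot\phi=E.\tag{10}$$

For $f=ku$, an integration by parts gives $\mathrm{Im}\langle ku,Vu\rangle=-\frac\hbar2\langle u,V'u\rangle$. The imaginary part of Eq. (9) then reads

$$\phi\langle k\rangle_\lambda-\sin\phi\,\langle kz\rangle_\lambda=\tfrac12a\hbar\,\big(1-\langle y\rangle_\lambda\big).\tag{11}$$

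Letting $\lambda\to0$, one finds $\langle y\rangle=\langle z\rangle=1$ in every eigenstate. Volterra's law of averages [1] thus receives no quantum correction.

### B. A persistence inequality

Let $f$ be a finite combination of eigenstates, and follow the complex path

$$u(\lambda)=e^{\lambda x/2}\,e^{-[\lambda+it(\lambda)]H/2a}f,\qquad t(0)=0,\qquad t'(\lambda)=\frac1\phi-\cot\phi .$$

The real function $t$ is chosen so that $\cos\phi+t'\sin\phi=s_\lambda$. From Eq. (9),

$$\frac{d}{d\lambda}\|u\|^2=\langle u,xu\rangle-\frac1a\mathrm{Re}\big[(1+it')\langle u,H_\phi u\rangle\big]=-\frac1a\big\langle u,(ay+k+s_\lambda z-\phi t')u\big\rangle.\tag{12}$$

One has $y\ge0$ and $k+s_\lambda e^{-k}\ge1+\ln s_\lambda$. Hence

$$\frac d{d\lambda}\ln\|u\|^2\le-\frac1a(\ln s_\lambda+\phi\cot\phi)=-\frac1a\frac d{d\lambda}\big[\lambda(1+\ln s_\lambda)\big].$$

The factor $e^{-itH/2a}$ is unitary and maps the span of the eigenstates onto itself, so it can be absorbed into $f$. Integrating, and using that $e^{\lambda x/2}$ is a closed operator, one obtains

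$$\big\|y^{-\lambda/2}e^{-\lambda H/2a}\big\|^2\le(e\,s_\lambda)^{-\lambda/a},\qquad 0<\lambda<\lambda_c.\tag{13}$$

This is Eq. (3) for pure states, and mixtures follow by linearity. The right-hand side of Eq. (3) is conserved, so the bound holds uniformly in time. Setting $s_\lambda=1$ recovers the classical bound $y\ge e^{-(\mathcal H-1)/a}$.

## III. Thermodynamic ensembles

### A. The wave function of a rare species

Close to extinction, the term $ay$ is small and $H$ approaches $H_\infty=ax+K$. In the $k$ representation this is a first-order differential operator, with $H_\infty=U\,ax\,U^\dagger$ and $U=\exp[i(k^2/2-e^{-k})/a\hbar]$. Its generalized eigenfunctions are

$$\Phi_E(x)=\Phi(x-E/a),\qquad\hat\Phi(k)=(2\pi a\hbar)^{-1/2}\,U(k).\tag{14}$$

They are normalized so that $\langle f,F(H_\infty)f\rangle=\int F(E)\,|\langle\Phi_E,f\rangle|^2dE$ for $f\in C_c^\infty$. For real $\kappa$,

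$$|\hat\Phi(\kappa+i\hbar\lambda/2)|^2=\frac1{2\pi a\hbar}\exp\Big[-\frac\lambda a\big(\kappa+s_\lambda e^{-\kappa}\big)\Big].\tag{15}$$

The inverse transform defining $\Phi$ can therefore be taken along any line $0<\mathrm{Im}\,k<\pi$. Plancherel's theorem gives

$$M(\lambda)=\int e^{\lambda x}|\Phi|^2dx=\frac{\Gamma(\lambda/a)}{2\pi a\hbar}\Big(\frac{\lambda s_\lambda}a\Big)^{-\lambda/a},\qquad0<\lambda<\lambda_c.\tag{16}$$

The tail $R(X)=\int_X^\infty|\Phi|^2dx$ thus obeys $R(X)\le M(\lambda)e^{-\lambda X}$ for all real $X$, and

$$R(X)=\frac1{2\pi i}\int_{\mathrm{Re}\,\lambda=\lambda_c/2}M(\lambda)\,e^{-\lambda X}\,\frac{d\lambda}\lambda .$$

The function $M$ is analytic in the strip $0<\mathrm{Re}\,\lambda<2\lambda_c$ cut along $[\lambda_c,2\lambda_c)$. By Stirling's formula, it is $O(|t|^Ce^{-\hbar\sigma|t|/a})$ at $\lambda=\sigma+it$ for large $|t|$. Move the contour to $\mathrm{Re}\,\lambda=3\lambda_c/2$, leaving a loop at distance $1/X$ from the cut. The vertical parts contribute $O(e^{-3\lambda_cX/2})$. At the branch point,

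$$M(\lambda)\sim\frac{\Gamma(\beta_c)}{2\pi a\hbar}\Big(\frac{\lambda_c-\lambda}{a}\Big)^{-\beta_c}.$$

On the loop, set $\lambda=\lambda_c+w/X$. Dominated convergence and Hankel's integral for $1/\Gamma(\beta_c)$ yield

$$R(X)\sim\frac{(aX)^{\beta_c-1}}{4\pi^2}\,e^{-\lambda_cX},\qquad X\to\infty.\tag{17}$$

### B. Tails of the eigenstates

We now show that every eigenstate is a nonzero multiple of $\Phi_E$, up to a controlled remainder. Since $\hbar<2\pi$, one can fix $\theta$ such that

$$\max(1,\pi/\hbar)<\theta<\min(2\pi/\hbar,\,1+\pi/\hbar).$$

For $\hbar=1$, the value $\theta=4$ will do.

By Section II A, $e^{tx}\psi\in L^2$ for $-1/2\le t<\pi/\hbar$. Hence $g(k)=-a\hat\psi(k-i\hbar)$ is analytic for $\hbar/2<\mathrm{Im}\,k<\pi+\hbar$, square integrable on horizontal lines, and bounded on closed substrips. Testing Eq. (9) against $\hat f=e^{-k^2+itk}$, for all real $t$, gives

$$ia\hbar\,\hat\psi'(k)+[K(k)-E]\,\hat\psi(k)=g(k)\tag{18}$$

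for $\hbar/2<\mathrm{Im}\,k<\pi$. This linear equation continues $\hat\psi$ up to $\mathrm{Im}\,k<\pi+\hbar$. Integration along vertical segments bounds the continuation by $\exp(Ce^{|\mathrm{Re}\,k|})$ on closed substrips. The homogeneous solution $\hat\Phi_E$ obeys the same bound.

On the line $\mathrm{Im}\,k=\hbar\theta$, which lies between $\pi$ and $2\pi$, one has $\mathrm{Im}\,K\ge\hbar\theta$. Therefore, along this line,

$$v(k)=\frac1{ia\hbar}\int_{-\infty+i\hbar\theta}^k\frac{\hat\Phi_E(k)}{\hat\Phi_E(k')}\,g(k')\,dk'$$

has a kernel bounded by $Ce^{-\theta(k-k')/a}$ and is a square-integrable solution of Eq. (18). It follows that $v=\hat\psi-c\,\hat\Phi_E$ for a constant $c$ that depends linearly on $\psi$. This relation extends $v$ to the whole strip.

Set $r=\psi-c\,\Phi_E$. Choose $\phi_1\in(\hbar/2,\pi)$ with $\hbar\theta-\phi_1<\pi$, and then $1<b<\pi/(\hbar\theta-\phi_1)$. Multiply $v$ by

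$$\exp\big[-\delta\cosh b(k-k_0)\big],\qquad k_0=i(\phi_1+\hbar\theta)/2 .$$

This factor has modulus at most one in the strip $\phi_1\le\mathrm{Im}\,k\le\hbar\theta$ and overcomes the growth of $v$. The Fourier contour can thus be moved from one edge to the other. Since $v$ is square integrable on both edges, one may let $\delta\to0$. This shows that $e^{\theta x}r\in L^2$, with transform given by $v$ on the upper edge.

On that edge, multiply Eq. (18) for $v$ by $\bar v$, take the imaginary part, and integrate between distant points at which $v\to0$. One obtains

$$\hbar\theta\,\|e^{\theta x}r\|^2\le\mathrm{Im}\langle v,g\rangle=-a\,\mathrm{Im}\big\langle e^{\theta x}r,\;e^{(\theta-1)x}(r+c\,\Phi_E)\big\rangle .$$

The term quadratic in $r$ is real and drops out. Since $0<2\theta-2<\lambda_c$, the Cauchy-Schwarz inequality and Eq. (16) give

$$\|e^{\theta x}r\|\le\frac a{\hbar\theta}\,M(2\theta-2)^{1/2}\,|c|\,e^{(\theta-1)E/a}.$$

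If $c=0$, then $r=0$ and $\psi=0$. The linear map $\psi\mapsto c$ is therefore injective on each eigenspace, so *the spectrum is simple*. The normalized eigenstates take the form

$$\psi_n(x)=c_n\,(\Phi+r_n)(x-E_n/a),\qquad c_n\ne0,\qquad\|e^{\theta x}r_n\|\le Ce^{-E_n/a},\tag{19}$$

with $C$ independent of $n$.

Since $2\theta>\lambda_c$, each eigenstate has $P_n(y<\varepsilon)\sim|c_n|^2R(X-E_n/a)$. By Eq. (17), $\langle y^{-\lambda}\rangle$ is infinite in every eigenstate when $\lambda\ge\lambda_c$. The range of Eq. (3) thus cannot be enlarged.

### C. The extinction law

The amplitudes $c_n$ enter through the measure $\nu=\sum_n|c_n|^2\delta_{E_n}$. To find its behavior at high energy, write $f_X(x)=f(x-X)$. Translation by $X$ turns $H-aX$ into an operator $H_X$ that acts as $H_\infty+ae^{-X}y$ on $D(V)\cap D(K)$.

Functions with $\hat f\in C_c^\infty$ form a core for $H_\infty$, because $U$ preserves this class. For such $f$, the functions $e^{-\delta x^2}f$ belong to $D(V)\cap D(K)$ and converge to $f$ in the graph norm of $H_\infty$ as $\delta\to0$. They therefore span a core on which $H_X\to H_\infty$.

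Convergence of self-adjoint operators on a core of the limit implies strong resolvent convergence. This in turn implies $F(H_X)\to F(H_\infty)$ strongly for bounded continuous $F$ (Ref. [14], Theorems VIII.25 and VIII.20). For $f\in C_c^\infty$ and continuous, compactly supported $F\ge0$, Eq. (19) then gives

$$\int F(E-aX)\Big[|\langle\Phi_{E-aX},f\rangle|^2+O(e^{-X})\Big]d\nu(E)\longrightarrow\int F(E)\,|\langle\Phi_E,f\rangle|^2dE .$$

Near any given $E$, one can choose $f$ so that the continuous function $\langle\Phi_E,f\rangle$ does not vanish. A partition of unity now yields, for every continuous, compactly supported $F$,

$$\lim_{X\to\infty}\int F(E-aX)\,d\nu(E)=\int F(E)\,dE.\tag{20}$$

In particular, $\nu([E,E+1])\le C$ for all $E$, and $\nu([0,E])\sim E$.

The quantity to be evaluated is $ZP_\beta(y<\varepsilon)=\sum_ne^{-\beta E_n}\int_X^\infty|\psi_n|^2dx$. We compare it with

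$$I(X)=\int e^{-\beta E}R(X-E/a)\,d\nu(E).\tag{21}$$

Split the levels at $E_*=aX(1+1/\theta)$. By Eq. (7), those above $E_*$ contribute $O(X^2e^{-\beta E_*})$ to the sum. They contribute $O(e^{-\beta E_*+\lambda X/\theta})$ to $I$, for any fixed $0<\lambda<\min(a\beta,\lambda_c)$. Below $E_*$, the remainders $r_n$ have a total squared norm of at most

$$C\int_0^{E_*}e^{-\beta E-2\theta X+2(\theta-1)E/a}\,d\nu(E)\le CX\big(e^{-2\theta X}+e^{-\beta E_*}\big),$$

since the exponent is linear in $E$ and is largest at an endpoint.

All these errors are exponentially smaller than $e^{-\min(a\beta,\lambda_c)X}$. By Minkowski's inequality, it suffices to show that $I$ has the asymptotics (4).

*High temperatures, $\beta<\beta_c$.* Using $R(\xi)\le M(\lambda)e^{-\lambda\xi}$ with $\lambda$ on either side of $a\beta$, one sees that $e^{-\beta E}R(-E/a)$ decays exponentially in both directions. Equation (20) and the bound on $\nu$ give

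$$e^{a\beta X}I(X)\longrightarrow\int e^{-\beta E}R(-E/a)\,dE=\frac{M(a\beta)}\beta .$$

By Eq. (16), this is the first line of Eq. (4).

*Low temperatures, $\beta>\beta_c$.* The function $\tilde R(\xi)=e^{\lambda_c\xi}R(\xi)$ is bounded by $C(1+|\xi|)^{\beta_c-1}$ and decays exponentially as $\xi\to-\infty$. Hence, for large $X$,

$$R(X-E/a)/R(X)\le C(1+E)^{|\beta_c-1|}e^{\beta_cE}.$$

For fixed $E$, this ratio tends to $e^{\beta_cE}$. Dominated convergence gives the third line of Eq. (4), with

$$S(\beta)=\sum_n|c_n|^2e^{-(\beta-\beta_c)E_n}.$$

The sum is finite by the bound on $\nu$, and positive because $c_n\neq0$.

*The crossover, $\beta=\beta_c$.* Here $e^{\lambda_cX}I=\int\tilde R(X-E/a)\,d\nu(E)$. The window $|E-aX|\le\delta aX$ contributes $O((\delta X)^{\beta_c})$, and higher energies contribute $o(1)$. Below the window, Eq. (17) and $\nu([0,E])\sim E$ apply. Letting $X\to\infty$ and then $\delta\to0$, one obtains

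$$e^{\lambda_cX}I\sim\frac1{4\pi^2}\int_0^{aX}(aX-E)^{\beta_c-1}dE=\frac{(aX)^{\beta_c}}{4\pi^2\beta_c},$$

which completes the proof of Eq. (4). By the exchange symmetry, the exponent for the species $z$ is $\min(\beta,2\pi/\hbar)$.

### D. The Wigner function in the extinction region

Let $\beta<\beta_c$, and let $f\in C_c^\infty$ be supported in $x>-X_0$. Then $|\langle f_X,\psi\rangle|^2\le\|f\|^2\int_{X-X_0}^\infty|\psi|^2dx$, so the preceding estimates apply to this quantity as well. They give

$$e^{a\beta X}\langle f_X,e^{-\beta H}f_X\rangle\longrightarrow\int e^{-\beta E}|\langle\Phi_E,f\rangle|^2dE=\big\langle f,\;y^{a\beta/2}e^{-\beta(k+s_{a\beta}z)}y^{a\beta/2}f\big\rangle.\tag{22}$$

For the last equality, note that $e^{-\beta E/2}\langle\Phi_E,f\rangle$ is the cross-correlation of $e^{a\beta x/2}\Phi$ and $e^{-a\beta x/2}f$, evaluated at $E/a$. Plancherel's theorem and Eq. (15) then give the stated form.

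Now take $\beta=\lambda/a$ and $f=y^{-\lambda/2}g$, with $g\in C_c^\infty$ and $\|g\|=1$. Equation (22) shows that the left-hand side of Eq. (13) is at least $\langle g,e^{-\lambda(k+s_\lambda z)/a}g\rangle$. The supremum over $g$ is $(e\,s_\lambda)^{-\lambda/a}$. *Equation (13) is therefore an equality*, and the constant in Eq. (3) is optimal.

Taking the Weyl symbol of the operator in Eq. (22), one has, in the sense of those matrix elements,

$$e^{a\beta X}\,\mathcal W_\beta(x+X,k)\longrightarrow\frac1{2\pi\hbar Z}\exp\Big\{-\beta\Big[ax+k+\frac{\sin(a\beta\hbar/2)}{a\beta\hbar/2}\,e^{-k}\Big]\Big\}.\tag{23}$$

To order $\hbar^2$, the correction factor is $1+a^2\beta^3\hbar^2z/24$. This agrees with the $x\to\infty$ limit of the factor $1+\chi^{(LV)}$ of Ref. [2], and Eq. (23) is its completion to all orders. Inserting Eq. (23) into Eq. (6), with $y\to0$, gives

$$\mathcal J_x=(1-s_{a\beta}z)\,\mathcal W,\qquad \mathcal J_k=-a\,\mathcal W.$$

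The limiting flow is thus stationary and Liouvillian, with the mean of the surviving population raised from $1$ to $1/s_{a\beta}$.

Let $Z_0$ be the classical partition function. The Golden-Thompson inequality, $\mathrm{Tr}\,e^{-\beta H}\le\mathrm{Tr}(e^{-\beta V}e^{-\beta K})$ [15], reads $2\pi\hbar Z\le Z_0$. For $\beta<\beta_c$, the ratio of the quantum to the classical extinction probability consequently tends to

$$\frac{Z_0}{2\pi\hbar Z}\,s_{a\beta}^{-\beta}\ \ge\ s_{a\beta}^{-\beta}\ >\ 1 .$$

Quantum fluctuations therefore *enhance* near-extinction. For $a=\hbar=1$ and $\beta=5$, a case plotted in Ref. [2], one has $s_{a\beta}^{-\beta}\approx1.3\times10^3$, while its second-order truncation is about $6$.

The factor diverges at $\beta_c$, beyond which the exponent stays at $2\pi/\hbar$. Each finite order of Wigner's expansion [16] multiplies $e^{-\beta\mathcal H}$ by a polynomial in $y$ and $z$, and so cannot produce an exponent below $a\beta$. The condition $a\beta_c\hbar=2\pi$ has the same form as the crossover from thermal activation to tunneling [17], with the rate $a$ in place of the barrier frequency.

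## IV. Gaussian ensembles

Consider the initial Wigner function of Ref. [2],

$$\mathcal G_\alpha(x,k)=\frac{\alpha^2}\pi\,e^{-\alpha^2(x^2+k^2)}.\tag{24}$$

It represents a density operator $\rho$ precisely when $\alpha^2\hbar\le1$, as assumed here. Initially $\langle y\rangle=\langle z\rangle=e^{1/4\alpha^2}$, and the mean energy is $\langle H\rangle=(1+a)e^{1/4\alpha^2}$.

### A. Mean populations

Energy conservation and Jensen's inequality give, at all times,

$$a\big(\langle y\rangle_\tau-\ln\langle y\rangle_\tau\big)+\langle z\rangle_\tau-\ln\langle z\rangle_\tau\le\langle H\rangle.\tag{25}$$

The mean populations thus never leave the region enclosed by the classical orbit of energy $\langle H\rangle$.

Moreover, in terms of the Hilbert-Schmidt norm,

$$\langle y\rangle_\tau=\big\|(y^{1/2}H^{-1/2})\,e^{-iH\tau/\hbar}\,H^{1/2}\rho^{1/2}\big\|_2^2 ,$$

where $y^{1/2}H^{-1/2}$ is bounded. As in the quantum recurrence theorem [18], truncation to finitely many levels approximates this function uniformly by trigonometric polynomials. It is therefore almost periodic.

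Since the spectrum is simple, time averages are eigenstate averages weighted by $p_n=\langle\psi_n,\rho\psi_n\rangle$. By Section II A, both mean populations have time average exactly $1$. These arguments apply to any state of finite energy.

For the ensemble (24), $\langle y\rangle_\tau$ and $\langle z\rangle_\tau$ return arbitrarily close to $e^{1/4\alpha^2}>1$ at arbitrarily late times, while averaging to $1$. They cannot settle at an equilibrium for $a>1$. By Eq. (25), they cannot approach extinction for $a<1$. The gaussian currents of Ref. [2] are exact at $\tau=0$, but the long-time behavior of their integral curves is not that of the quantum populations.

### B. The long-time extinction law

The proof of Eq. (5) starts from the energy distribution. Write $H=L+ay+z$, with $L=ax+k$, and expand $H^N$ into words. All their averages exist because $\rho$ has a gaussian kernel.

Consider a word with $m$ letters $L$, $j$ letters $y$ and $l$ letters $z$, and set $B=jx+lk$. By the commutation relations, the word equals a phase factor times

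$$a^j\,e^{-B/2}\prod_{i=1}^m(L+w_i)\,e^{-B/2},\qquad|w_i|\le CN .$$

The operator $e^{-B/2}\rho\,e^{-B/2}$ has Wigner function $e^{-B}\mathcal G_\alpha$. This is $e^{(j^2+l^2)/4\alpha^2}$ times a copy of $\mathcal G_\alpha$ displaced by $O(N)$. In the displaced state, $L$ is normally distributed, with mean $O(N)$ and fixed variance. The average of the word is therefore at most $a^j(CN)^me^{(j^2+l^2)/4\alpha^2}$ in modulus.

Let $d=N-\max(j,l)$. Then

$$m\le d,\qquad j^2+l^2\le N(N-d),\qquad a^j\le(1+a^N)C^d,$$

and at most $2(2N)^d$ words have a given $d$. The two words with $d=0$ contribute exactly $(1+a^N)e^{N^2/4\alpha^2}$. Relative to them, the others total at most $2\sum_{d\ge1}(CN^2e^{-N/4\alpha^2})^d$, which tends to zero. Hence

$$\langle H^N\rangle\sim(1+a^N)\,e^{N^2/4\alpha^2},\qquad N\to\infty.\tag{26}$$

Set $\ell=\ln E$. Markov's inequality with $N=\lfloor2\alpha^2\ell\rfloor$ gives $P(H>E)\le e^{-\alpha^2\ell^2+O(\ell)}$.

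For the converse, we use the standard tilting argument. Take $N=\lfloor2\alpha^2(1+\delta)\ell\rfloor$ and $N'=\lfloor2\alpha^2\delta\ell\rfloor$, with $\delta>0$. The energies outside $(E,E^{1+2\delta}]$ contribute to $\langle H^N\rangle$ at most

$$E^{N'}\langle H^{N-N'}\rangle+E^{-(1+2\delta)N'}\langle H^{N+N'}\rangle=e^{-\alpha^2\delta^2\ell^2+O(\ell)}\langle H^N\rangle .$$

For large $E$, it follows that

$$P(H>E)\ge\tfrac12E^{-(1+2\delta)N}\langle H^N\rangle=e^{-\alpha^2(1+\delta)(1+3\delta)\ell^2+O(\ell)}.$$

Since $\delta$ is arbitrary,

$$\ln P(H>E)\sim-\alpha^2\ln^2E.\tag{27}$$

The upper bound in Eq. (5) now follows from Eq. (13). Fix $0<\lambda<\lambda_c$ and split the state at the energy $aX/2$. Uniformly in time,

$$P_\tau(y<\varepsilon)^{1/2}\le P(H>aX/2)^{1/2}+\|1_{x>X}1_{H\le aX/2}\|\le P(H>aX/2)^{1/2}+Ce^{-\lambda X/4}.$$

By Eq. (27), the last term is negligible, and $\sup_\tau P_\tau(y<\varepsilon)\le e^{-(\alpha^2+o(1))\ln^2X}$.

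For the lower bound, consider an eigenstate of large energy $E$, and take $\lambda=2a/E\le1$. By Jensen's inequality and Eq. (10),

$$-\langle kz\rangle_\lambda=\langle z\ln z\rangle_\lambda\ge s_\lambda^{-1}\ln s_\lambda^{-1}\ge0 .$$

Equation (11) then gives $\langle k\rangle_\lambda\le(a/\lambda)(1-\langle y\rangle_\lambda)$. Inserting this into Eq. (10), and using $\phi\cot\phi\le1$, one finds

$$a\langle x\rangle_\lambda\ge E-1-a/\lambda=E/2-1 .$$

Thus $\xi=\lambda x$ satisfies $\langle\xi\rangle_\lambda\ge3/4$ for $E\ge8$. In terms of ordinary averages in the eigenstate, one has $\langle e^\xi\rangle\ge\langle y\rangle^{-\lambda}=1$, and so

$$\tfrac14\le\big\langle(\xi-\tfrac12)e^\xi\big\rangle\le\big\langle e^{2\xi}1_{\xi>1/2}\big\rangle\le P(\xi>\tfrac12)^{1/2}\,\langle e^{4\xi}\rangle^{1/2}.$$

Equation (3) bounds $\langle e^{4\xi}\rangle$ by $e^8$ for large $E$. All sufficiently high eigenstates therefore obey

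$$P_n(x>E_n/4a)\ge e^{-8}/16.\tag{28}$$

Consequently, for small $\varepsilon$,

$$\overline P(y<\varepsilon)=\sum_np_nP_n(x>X)\ge\frac{e^{-8}}{16}\,P(H>4aX).$$

Together with Eq. (27) and the upper bound, this proves Eq. (5). The ensemble (24) is invariant under the exchange symmetry, so the same law holds for $z$.

Initially, the probability of $y<\varepsilon$ has logarithm $\sim-\alpha^2\ln^2(1/\varepsilon)$. The evolution replaces $\ln(1/\varepsilon)$ by $\ln\ln(1/\varepsilon)$, which makes small populations far more likely. The probability nevertheless tends to zero with $\varepsilon$, uniformly in time, and its leading logarithmic behavior does not distinguish $a<1$ from $a>1$.

## V. Conclusions

The stability and extinction questions raised by the quantization of the LV system were answered for the full Hamiltonian. The spectrum is discrete and simple, and Volterra's averages are exact. The negative moments of each population are controlled at all times by an inequality with an optimal constant.

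For TD ensembles, the $\mathcal O(\hbar^2)$ description of the extinction region was replaced by asymptotic laws valid at every temperature. They show that non-commutativity enhances near-extinction and that the exponent saturates at $2\pi/\hbar$. In the normalization of Ref. [2], the crossover lies at $\beta=2\pi/a$ for $y$ and at $\beta=2\pi$ for $z$.

For gaussian ensembles, the exact evolution is recurrent for every $a$, with the long-time extinction law (5). The dichotomy between $a<1$ and $a>1$ belongs to the frozen-current approximation.

The results concern the closed system with $\hbar<2\pi$, and the asymptotic laws hold as $\varepsilon\to0$ at fixed parameters. Closed forms for the individual levels, and hence for $Z(\beta)$ and $S(\beta)$, were not obtained.
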